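\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=2.5cm,bottom=2.4cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Iup}{I_{\mathrm{up}}}
\newcommand{\En}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}

\title[Monotonicity of isoperimetric profiles]{Sharp monotonicity of isoperimetric profiles in finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

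\begin{document}

\begin{abstract}
We compare the exact isoperimetric profile $I(n)$ of an infinite Cayley graph with its greatest nondecreasing minorant. For weighted edge boundary and for outer vertex boundary, we prove that $I(n)\le(1+\delta)I(m)+C_\delta$ for every $\delta>0$ and all $n\le m$. The group and the finite symmetric generating set are arbitrary. The ratio of the profile to its minorant is therefore always bounded, and it tends to one if the group is not virtually cyclic. This answers a question of Gromov. The inequality follows from a statement about individual sets: every finite set $A$ can be ordered so that each initial segment has boundary at most $(1+\delta)\partial(A)+C_\delta$. For vertex boundary we also obtain the bound $C_*\partial(A)$, with one constant $C_*$ for all infinite groups and all generating sets. Consequently a group that is not virtually cyclic has an enumeration whose initial segments all minimize vertex boundary up to an absolute factor. In groups of superpolynomial growth, we prove that reducing the cardinality by a factor $\theta<1$ multiplies the profile by at most $\theta\min\{2,1+\log(1/\theta)\}+o(1)$.
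\end{abstract}

\maketitle

\section{Introduction}

We study whether a large vertex set in a Cayley graph can have much less boundary than every set of some smaller cardinality. Throughout, $\Gamma$ is an infinite group with identity $1$, generated by a finite set $S=S^{-1}$ not containing $1$. The edge from $x$ to $xs$ carries a weight $a_s=a_{s^{-1}}>0$. For finite $A\subset\Gamma$, we put $N(A)=AS\setminus A$. The weighted edge boundary and the outer vertex boundary of $A$ are
\begin{equation}\label{eq:boundaries}
 B(A)=\sum_{s\in S}a_s|As\setminus A|,\qquad V(A)=|N(A)|.
\end{equation}
The symbol $\partial$ stands for either of them. The exact isoperimetric profile and its greatest nondecreasing minorant are
\[
 I(n)=\min_{|A|=n}\partial(A),\qquad \Iup(n)=\inf_{m\ge n}I(m).
\]
When the boundary has to be specified, we write $I_e$ for edges and $I_v$ for vertices.

The exact profile need not be monotone. On the ladder $\Z\times C_2$ with unit weights, one has $I_e(2n)=4$ and $I_e(2n+1)=5$ for $n\ge1$; see \cite[Section~8]{MukherjeeSharp}. Gromov \cite[p.~501]{GromovEntropy} raised the question of comparing $I$ with $\Iup$. We take it in the form studied by Mukherjee \cite{MukherjeeExact}: is the ratio $I(n)/\Iup(n)$ bounded in every finitely generated group? In a nonamenable group both functions are comparable to $n$. In an amenable group, one has to produce good sets of every smaller cardinality from a single F\o lner set, about whose shape nothing is known.

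Mukherjee \cite[Corollary~6.12]{MukherjeeExact} proves boundedness for several classes of groups, including the elementary amenable groups. For polynomial growth of degree $Q>1$, he obtains in \cite{MukherjeeSharp} the asymptotic formula
\begin{equation}\label{eq:polynomial}
 I(n)=c\,n^{(Q-1)/Q}\bigl(1+O(n^{-\beta})\bigr),\qquad c>0,\quad\beta=\frac1{8Q^2},
\end{equation}
by passing to a perimeter on the limiting Carnot group. It follows in that case that the ratio is $1+O(n^{-\beta})$ \cite[Corollary~7.5]{MukherjeeSharp}. A general group has no such continuum model, and its profile need not follow any simple formula; see Brieussel and Zheng \cite{BrieusselZheng} for the range of behaviors that occur.

Our first theorem answers the question for every group, with the best possible asymptotic constant.

\begin{maintheorem}\label{thm:profile}
For either boundary in \eqref{eq:boundaries} and every $\delta>0$, there is $C_\delta<\infty$, depending also on the group and the generating data, such that
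\begin{equation}\label{eq:profile}
 I(n)\le(1+\delta)I(m)+C_\delta\qquad(1\le n\le m).
\end{equation}
In particular, $I(n)/\Iup(n)$ is bounded. If $\Gamma$ is not virtually cyclic, then
\begin{equation}\label{eq:ratio}
 \lim_{n\to\infty}\frac{I(n)}{\Iup(n)}=1.
\end{equation}
\end{maintheorem}

The ladder shows that virtually cyclic groups must be excluded from \eqref{eq:ratio}. If $\Gamma$ has a left-orderable subgroup of finite index, Proposition~\ref{prop:orderable} gives \eqref{eq:profile} with $\delta=0$. For polynomial growth of degree $Q>1$, the ratio is therefore $1+O(n^{-(Q-1)/Q})$. An example in Section~\ref{sec:examples} shows that this error cannot be improved.

The smaller sets in Theorem~\ref{thm:profile} can be found inside the given set, and they can be taken nested. The given set need not be optimal. We define the width of a finite set $A$ of cardinality $m$ by
\[
 w(A)=\min\ \max_{0\le k\le m}\partial(\{x_1,\ldots,x_k\}),
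\]
where the minimum is over all orderings $x_1,\ldots,x_m$ of $A$. Thus $w(A)\ge\partial(A)$, and $I(n)\le w(A)$ for every $n\le|A|$.

\begin{maintheorem}\label{thm:width}
For either boundary and every $\delta>0$, there is $C_\delta<\infty$, depending also on the group and the generating data, such that every finite $A\subset\Gamma$ satisfies
\begin{equation}\label{eq:width}
 w(A)\le(1+\delta)\partial(A)+C_\delta.
\end{equation}
\end{maintheorem}

For vertex boundary, there is also a bound that does not depend on the graph.

\begin{maintheorem}\label{thm:uniform}
There is an absolute constant $C_*$ with the following property. For every infinite group $\Gamma$, every finite symmetric generating set, and every finite $A\subset\Gamma$, the width with respect to outer vertex boundary satisfies
\begin{equation}\label{eq:uniform}
 w(A)\le C_*V(A).
\end{equation}
In particular, $I_v(n)\le C_*I_v(m)$ whenever $n\le m$.
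\end{maintheorem}

Path-width equals vertex separation number \cite{Kinnersley}, so Theorem~\ref{thm:uniform} implies that the graph induced on $A$ has path-width at most $C_*V(A)$. The theorem also bears on nested solutions of the isoperimetric problem. Barber and Erde \cite{BarberErde} asked whether optimal sets in Cayley graphs of $\Z^d$ can always be taken nested, and Briggs and Wells \cite{BriggsWells} showed that they cannot. By Corollary~\ref{cor:nested}, every group that is not virtually cyclic has an enumeration whose initial segments all minimize vertex boundary up to an absolute factor.

Our last theorem measures how much the profile decreases when the cardinality is reduced by a fixed factor $\theta$. For polynomial growth, \eqref{eq:polynomial} gives the limiting factor $\theta^{(Q-1)/Q}$. By Gromov's theorem \cite{GromovGrowth}, the groups of superpolynomial growth are those that are not virtually nilpotent. For these we put
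\[
 J(\theta)=\theta\min\{2,\,1+\log(1/\theta)\}\qquad(0<\theta\le1).
\]
This function is continuous and strictly increasing, and $J(1)=1$.

\begin{maintheorem}\label{thm:scaling}
Suppose $\Gamma$ is not virtually nilpotent. For either boundary and every $\delta>0$, all sufficiently large $m$ satisfy
\begin{equation}\label{eq:scaling}
 I(n)\le\bigl(J(n/m)+\delta\bigr)I(m)\qquad(1\le n\le m).
\end{equation}
\end{maintheorem}

Thus the profile of a group that is not virtually cyclic can fail to increase only over intervals of relative length $o(1)$; see Corollary~\ref{cor:strict}. Corollary~\ref{cor:folner} gives a consequence for the F\o lner function $F$ of an amenable group of superpolynomial growth: for every $\lambda>2$, the ratio $F(\varepsilon)/F(\lambda\varepsilon)$ tends to infinity as $\varepsilon\downarrow0$.

Our proofs give no explicit value for $C_*$ or, in general, for $C_\delta$. We do not know whether $\delta=0$ is allowed in \eqref{eq:profile} for every group, or whether $J(\theta)$ can be replaced by $\theta$.

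We outline the proof of Theorem~\ref{thm:width} for edge boundary. For every $g\in\Gamma$, one of the sets $A\setminus gA$ and $A\setminus g^{-1}A$ has boundary at most $B(A)$. Hence an overlap of $A$ with a translate can be removed at no cost. If the product set $AA^{-1}$ is much larger than $A$, averaging over $g$ gives a nonempty overlap whose boundary is a small fraction of $B(A)$. We order the remainder and the overlap by induction, and the errors form a geometric series. If $AA^{-1}$ is not much larger than $A$, the theorem of Breuillard, Green, and Tao \cite{BGT} places $A$ in boundedly many cosets of a virtually nilpotent subgroup. When this subgroup has finite index, an invariant order supplies an overlap of bounded size. When it has infinite index, the boundary of $A$ is comparable to its cardinality. Deleting a small proportion of $A$ then leaves bounded components, which we list one after another.

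Several of these tools are classical. The comparison of a set with its translates through inequalities for cuts goes back to Watkins \cite{Watkins} and Mader \cite{Mader}, and underlies Hamidoune's isoperimetric method \cite{Hamidoune}. For vertex boundary, the equality $I=\Iup$ is known in groups with the unique product property; see \cite{HamidouneLladoSerra,BoroczkyPalfySerra}. Our random partition is of the kind used by Kleinberg and Tardos \cite{KleinbergTardos}, and plays the role of the quasi-tilings of Ornstein and Weiss \cite{OrnsteinWeiss}. We combine partitions of different cosets as in the finite union theorem for asymptotic dimension \cite{BellDranishnikov}. Approximate groups have been applied to isoperimetric lower bounds by Tessera and Tointon \cite{TesseraTointon}; here they are used to construct sets with small boundary.

\section{Cutting a set by its translates}\label{sec:translates}

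In this section we reduce the width of a set to the widths of two smaller sets, provided that sufficiently many translates of the set meet it.

We first fix notation that covers both boundaries. For finite $A$, let $\overline A=A\cup AS$. We put
\begin{align*}
 A^+&=A, & a&=\textstyle\sum_{s\in S}a_s, & b&=\textstyle\min_{s\in S}a_s && \text{if }\partial=B,\\
 A^+&=\overline A, & a&=1, & b&=1 && \text{if }\partial=V.
\end{align*}
Both boundaries are invariant under left translation, and they satisfy
\begin{equation}\label{eq:basic}
 bV(A)\le\partial(A)\le aV(A),\qquad \partial(X\cup Y)\le\partial(X)+\partial(Y).
\end{equation}
Since $\Gamma$ is infinite, $\partial(A)\ge b>0$ for nonempty $A$. We set $I(0)=0$.

Suppose $X\subset A$. An edge leaving $X$ either leaves $A$ or ends in $N(X)\cap A$, and a vertex of $N(X)$ outside $A$ belongs to $N(A)$. In both cases we obtain
\begin{equation}\label{eq:subset}
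 \partial(X)\le\partial(A)+a|N(X)\cap A|\le\partial(A)+a|A\setminus X|.
\end{equation}
We shall also use the counting identity
\begin{equation}\label{eq:counting}
 \sum_{g\in\Gamma}|X\cap gY|=|X||Y|
\end{equation}
for finite $X,Y\subset\Gamma$. Its nonzero terms are those with $g\in XY^{-1}$.

\begin{lemma}\label{lem:removal}
For every finite $A\subset\Gamma$ and $g\in\Gamma$,
\begin{equation}\label{eq:removal}
 \partial(A\setminus gA^+)+\partial(A\setminus g^{-1}A^+)\le2\partial(A).
\end{equation}
\end{lemma}

\begin{proof}
We show that all finite $X,Y$ satisfy the standard inequality
\begin{equation}\label{eq:difference}
 \partial(X\setminus Y^+)+\partial(Y\setminus X^+)\le\partial(X)+\partial(Y).
\end{equation}
The lemma follows with $X=A$ and $Y=gA$, because $gA\setminus A^+=g(A\setminus g^{-1}A^+)$.

For edge boundary, we put $f=\one_X-\one_Y$. Its positive and negative parts are $f_+=\one_{X\setminus Y}$ and $f_-=\one_{Y\setminus X}$. On an edge with endpoints $x,y$,
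\begin{align*}
 |f_+(x)-f_+(y)|+|f_-(x)-f_-(y)|&=|f(x)-f(y)|\\
 &\le|\one_X(x)-\one_X(y)|+|\one_Y(x)-\one_Y(y)|.
\end{align*}
Summing over the edges, with their weights, gives \eqref{eq:difference}.

For vertex boundary, let $z\in N(X\setminus\overline Y)$. Then $z\in\overline X$. Also $z\notin Y$, since $z$ has a neighbor outside $\overline Y$. If $z\in X$, then $z\in\overline Y$, and hence $z\in N(Y)$. Therefore
\[
 V(X\setminus\overline Y)\le|N(X)\setminus Y|+|N(Y)\cap X|.
\]
We add the same inequality with $X$ and $Y$ exchanged. The four terms on the right sum to $V(X)+V(Y)$.
\end{proof}

The next lemma controls the boundary of the part that is removed. For a fixed finite set $A$, we put
\[
 \sigma(g)=
 \begin{cases}
 B(A\cap gA)&\text{if }\partial=B,\\
 |\overline A\cap g\overline A|-|A\cap gA|&\text{if }\partial=V.
 \end{cases}
\]

\begin{lemma}\label{lem:average}
One has $\partial(A\cap gA)\le\sigma(g)=\sigma(g^{-1})$ for every $g$, and
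\begin{equation}\label{eq:average}
 \sum_{g\in\Gamma}\sigma(g)\le\bigl(|A|+|A^+|\bigr)\partial(A).
\end{equation}
\end{lemma}

\begin{proof}
Left translation by $g^{-1}$ gives $\sigma(g)=\sigma(g^{-1})$. In the vertex case, every neighbor of $A\cap gA$ lies in $\overline A\cap g\overline A$, so $V(A\cap gA)\le\sigma(g)$. By \eqref{eq:counting}, the sum of $\sigma$ is $|\overline A|^2-|A|^2=(|A|+|\overline A|)V(A)$.

In the edge case, for each $s\in S$,
\[
 (A\cap gA)s\setminus(A\cap gA)\subset
 \bigl((As\setminus A)\cap gAs\bigr)\cup\bigl(As\cap g(As\setminus A)\bigr).
\]
By \eqref{eq:counting}, the cardinalities of the two sets on the right, summed over $g$, add up to $2|A||As\setminus A|$. We multiply by $a_s$ and sum over $s$.
\end{proof}

\begin{proposition}\label{prop:recursion}
Let $A$ be finite and nonempty, and suppose that
\[
 \rho:=\frac{|A|+|A^+|}{|AA^{-1}|}<1.
\]
Then there are proper subsets $A',D$ of $A$ with $\partial(A')\le\partial(A)$ and $\partial(D)\le\rho\,\partial(A)$, such that
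\begin{equation}\label{eq:recursion}
 w(A)\le\max\bigl\{w(A'),\ \partial(A)+w(D),\ (1+\rho)\partial(A)\bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:average}, some $g\in AA^{-1}$ has $\sigma(g)\le\rho\,\partial(A)$. The element $g^{-1}$ has the same two properties. By Lemma~\ref{lem:removal}, we may therefore assume that $A'=A\setminus gA^+$ satisfies $\partial(A')\le\partial(A)$. We put
\[
 D=A\cap gA,\qquad Z=A\cap g(A^+\setminus A),
\]
so that $A$ is the disjoint union of $A'$, $D$, and $Z$. Since $D$ is nonempty, $A'\ne A$. Since $\partial(D)\le\sigma(g)<\partial(A)$, also $D\ne A$.

We list $A'$ in an order attaining $w(A')$, then $D$ in an order attaining $w(D)$, and finally $Z$ in any order. During the first stage the boundary is at most $w(A')$. During the second it is at most $\partial(A')+w(D)$, by \eqref{eq:basic}. The third stage occurs only for vertex boundary. There $Z\subset(\overline A\cap g\overline A)\setminus D$, so $|Z|\le\sigma(g)$. By \eqref{eq:subset}, the boundary during this stage is at most $V(A)+|Z|\le(1+\rho)V(A)$.
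\end{proof}

The term $w(A')$ appears in \eqref{eq:recursion} with nothing added to it. For this reason, the number of times that the proposition is applied to successive remainders does not affect the final bound.

\section{Cosets and ordered quotients}\label{sec:cosets}

We next record two ways in which subgroups interact with the boundary. A set with small boundary cannot concentrate in a coset of large index. A subgroup of small index with an ordered quotient supplies a translate whose overlap with the set is small.

\begin{lemma}\label{lem:coset}
Let $H\le\Gamma$, let $x\in\Gamma$, and let $A$ be finite.
\begin{enumerate}[(i)]
\item If $H$ has infinite index, then $|A\cap Hx|\le V(A)$.
\item If $H$ has index at least $j$, where $j\ge1$ is an integer, then $|A\cap Hx|\le|A|/j+(j-1)V(A)$.
\end{enumerate}
The same bounds hold for $|A\cap xH|$.
\end{lemma}

\begin{proof}
We use the Schreier graph whose vertices are the cosets $Hy$, with $Hy$ joined to $Hys$ for $s\in S$. It is connected and locally finite.

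If it is infinite, it contains an infinite simple path $Hx,Hxs_1,Hxs_1s_2,\ldots$. Each $y\in A\cap Hx$ starts a path $y,ys_1,ys_1s_2,\ldots$ in $\Gamma$. Vertices in different positions lie in different cosets, and vertices in the same position differ when the starting points differ. These paths are therefore simple and pairwise disjoint. Each leaves $A$, and hence contains a vertex of $N(A)$. This proves (i).

For (ii), the inclusion $(A\cap Hy)s\subset\overline A\cap Hys$ gives
\[
 |A\cap Hys|\ge|A\cap Hy|-V(A).
\]
At least $j$ cosets lie within distance $j-1$ of $Hx$. Each contains at least $|A\cap Hx|-(j-1)V(A)$ points of $A$, and summing over $j$ of them proves the bound. The last assertion follows from $xH=(xHx^{-1})x$.
\end{proof}

A group is left-ordered if it carries a total order that is invariant under left multiplication.

\begin{lemma}\label{lem:extreme}
Let $H\le\Gamma$ have finite index $M$, and let $\varphi$ be a homomorphism from $H$ to a left-ordered group. Every nonempty finite $A\subset\Gamma$ has a nonempty subset $D$ that lies in at most $M$ cosets $(\ker\varphi)x$ and satisfies $\partial(A\setminus D)\le\partial(A)$.
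\end{lemma}

\begin{proof}
We put $P=A(A^+)^{-1}$. This set is $AA^{-1}$ in the edge case and $A(S\cup\{1\})A^{-1}$ in the vertex case. In both cases $1\in P$ and $P=P^{-1}=A^+A^{-1}$. We choose $g\in P\cap H$ with $\varphi(g)$ maximal.

Let $(X,Y)$ be either $(A,A^+)$ or $(A^+,A)$. Since $XY^{-1}=P$, the set $X\cap gY$ is nonempty. Suppose two of its points $gy,gy'$, with $y,y'\in Y$, lie in the same coset $Hx$. Then $h=y'y^{-1}$ belongs to $H$, and
\[
 gh=(gy')y^{-1}\in P,\qquad gh^{-1}=(gy)y'^{-1}\in P.
\]
Maximality and left invariance give $\varphi(h)\le1$ and $\varphi(h)^{-1}\le1$. Hence $\varphi(h)=1$, and $(gy')(gy)^{-1}=ghg^{-1}\in\ker\varphi$. Thus $X\cap gY$ lies in at most $M$ cosets $(\ker\varphi)x$.

This applies to $A\cap gA^+$ and to $A^+\cap gA=g(A\cap g^{-1}A^+)$. Since $g$ normalizes $\ker\varphi$, it also applies to $A\cap g^{-1}A^+$. By Lemma~\ref{lem:removal}, one of the two sets $A\cap g^{\pm1}A^+$ can be taken as $D$.
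\end{proof}

\begin{proposition}\label{prop:orderable}
If $\Gamma$ has a left-orderable subgroup of finite index $M$, then every finite $A\subset\Gamma$ satisfies
\[
 w(A)\le\partial(A)+a(M-1).
\]
In particular, $I(n)\le I(m)+a(M-1)$ whenever $n\le m$.
\end{proposition}

\begin{proof}
We argue by induction on $|A|$. For nonempty $A$, Lemma~\ref{lem:extreme}, with $\varphi$ the identity map, gives a nonempty $D\subset A$ with $|D|\le M$ and $\partial(A\setminus D)\le\partial(A)$. We list $A\setminus D$ using the induction hypothesis, and then $D$ in any order. An initial segment that meets $D$ omits at most $M-1$ points of $A$, so \eqref{eq:subset} bounds its boundary.
\end{proof}

A finitely generated virtually nilpotent group has a torsion-free nilpotent subgroup of finite index. This subgroup has a central series with infinite cyclic factors, and is therefore left-orderable. Hence Proposition~\ref{prop:orderable} applies to every group of polynomial growth.

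\section{Sets of small doubling}\label{sec:doubling}

Proposition~\ref{prop:recursion} is useful when $AA^{-1}$ is much larger than $A$. We now describe the remaining sets, and show that they break into bounded components after a small deletion.

We call a group finite-by-nilpotent if it has a finite normal subgroup whose quotient is finitely generated and nilpotent. Such a group is virtually nilpotent, because the centralizer of the finite normal subgroup is nilpotent and has finite index. If it is infinite, it has a homomorphism onto $\Z$, because every infinite finitely generated nilpotent group has one. For nonempty finite $A$, we write
\[
 \En(A)=|A|^{-3}\sum_g|A\cap gA|^2
\]
for its normalized multiplicative energy. The following statement combines results of Tao and of Breuillard, Green, and Tao.

\begin{theorem}\label{thm:structure}
For every $K\ge1$ there is an integer $M(K)\ge1$ such that the following hold for every nonempty finite subset $A$ of any group.
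\begin{enumerate}[(i)]
\item If $|AA^{-1}|\le K|A|$, then $A$ lies in the union of at most $M(K)$ cosets $xH$ of a finite-by-nilpotent subgroup $H$.
\item If $\En(A)\ge1/K$, then $|A\cap xH|\ge|A|/M(K)$ for some element $x$ and some finite-by-nilpotent subgroup $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
An $L$-approximate group is a finite symmetric set $P$ containing the identity, such that $P^2\subset XP$ for a symmetric set $X$ with $|X|\le L$. We apply Tao's results to the pair $A,A^{-1}$; below, $L$ depends only on $K$. In case (i), \cite[Theorem~4.6]{Tao} gives an $L$-approximate group $P$ such that $A$ is covered by at most $L$ translates $xP$. In case (ii), the Balog--Szemer\'edi--Gowers theorem \cite[Theorem~5.4]{Tao} gives an $L$-approximate group $P$ and a translate with $|A\cap xP|\ge|A|/L$. By \cite[Theorem~1.6]{BGT}, every $L$-approximate group is covered by cosets $yH$ of a finite-by-nilpotent subgroup $H$, and their number is bounded in terms of $L$. Both assertions follow.
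\end{proof}

To break up a subset of one coset, we assign its points to randomly ordered translates of a F\o lner set. For $T\subset\Gamma$, a $T$-chain is a finite sequence $x_0,x_1,\ldots$ with $x_{i+1}\in x_iT$ for each $i$.\begin{lemma}\label{lem:partition}
Let $T=T^{-1}$ be a finite subset of $\Gamma$ containing $1$. Suppose that $U\subset\Gamma$ is finite and nonempty, and that $|UT|\le(1+\eta)|U|$. Every finite $X\subset\Gamma$ has a subset $Z$ with $|Z|\le\eta|X|$, such that each $T$-chain in $X\setminus Z$ lies in a single translate $gU$.
\end{lemma}

\begin{proof}
We order the finite set $X(UT)^{-1}$ uniformly at random. For $x\in X$, let $g(x)$ be the first element $g$ with $x\in gUT$. By symmetry, $g(x)$ is uniform on $x(UT)^{-1}$, so $g(x)^{-1}x$ is uniform on $UT$. The set
\[
 Z=\{x\in X:x\notin g(x)U\}
\]
therefore has expected cardinality at most $\eta|X|$. We fix an ordering for which $|Z|\le\eta|X|$.

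Suppose $x,y\in X\setminus Z$ and $y\in xT$. Then $y\in g(x)UT$, so $g(y)$ does not come after $g(x)$. Since $T$ is symmetric, the same holds with $x$ and $y$ exchanged. Hence $g(x)=g(y)$, and $g(\,\cdot\,)$ is constant along $T$-chains in $X\setminus Z$.
\end{proof}

Edges may join different cosets $xH$, so we cannot treat the cosets independently. We partition them one at a time, at increasing scales. Distances and diameters below are taken in the word metric of $\Gamma$, and $\mathcal B_R$ is the ball of radius $R$ about $1$.

\begin{lemma}\label{lem:components}
For every integer $M\ge0$ and every $\eta>0$, there is $R<\infty$, depending also on $\Gamma$ and $S$, with the following property. Suppose that a finite set $A$ lies in the union of $M$ cosets $xH$ of amenable subgroups. Then there is $Z\subset A$ with $|Z|\le\eta|A|$, such that every component of the graph induced on $A\setminus Z$ has diameter at most $R$.
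\end{lemma}

\begin{proof}
We argue by induction on $M$, the case $M=0$ being empty. Let $R'$ be the bound for $M-1$. The ball $\mathcal B_{R'+2}$ has finitely many subsets. For each symmetric subset $T\ni1$ of this ball that generates an amenable subgroup, we fix a nonempty finite set $U_T$ with $|U_TT|\le(1+\eta)|U_T|$. Let $R''$ be the largest diameter of these sets. It does not depend on $A$ or on the subgroups in the statement.

We write $A$ as a disjoint union $X\cup Y$, where $X$ lies in one of the given cosets $xH$ and $Y$ lies in the other $M-1$. The induction hypothesis gives $Z_Y\subset Y$. Lemma~\ref{lem:partition}, with $T=H\cap\mathcal B_{R'+2}$ and $U=U_T$, gives $Z_X\subset X$. We put $Z=Z_X\cup Z_Y$, so that $|Z|\le\eta|A|$.

Consider a path in $A\setminus Z$. If it avoids $X$, its endpoints are at distance at most $R'$. Otherwise, any two consecutive visits to $X$ are at distance at most $R'+2$, because the intervening vertices lie in one component of $Y\setminus Z_Y$. Both visits belong to $xH$, so they differ by right multiplication by an element of $T$. All visits to $X$ therefore lie in one translate of $U_T$. The endpoints of the path are within distance $R'+1$ of the first and last visits. Thus $R=R''+2R'+2$ suffices.
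\end{proof}

\section{Orderings with small boundary}\label{sec:orderings}

We now prove the first three theorems. The two bounds on width are proved by induction on cardinality, and the size of $AA^{-1}$ determines which step is used.

\begin{proof}[Proof of Theorem~\ref{thm:width}]
If $\Gamma$ is virtually nilpotent, Proposition~\ref{prop:orderable} gives the result. We suppose that it is not, and fix $\delta>0$. We put
\[
 K=(2+|S|)\frac{1+\delta}{\delta},\qquad M=M(K),\qquad \eta=\frac{\delta b}{aM}.
\]
Let $R$ be given by Lemma~\ref{lem:components} for these values of $M$ and $\eta$, and let $C_\delta=a|\mathcal B_R|$. We prove \eqref{eq:width} by induction on $|A|$. It holds for the empty set.

Suppose first that $|AA^{-1}|>K|A|$. Since $|A|+|A^+|\le(2+|S|)|A|$, Proposition~\ref{prop:recursion} applies with $\rho\le\delta/(1+\delta)$. The induction hypothesis gives
\[
 w(A')\le(1+\delta)\partial(A)+C_\delta,\qquad
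 w(D)\le(1+\delta)\rho\,\partial(A)+C_\delta\le\delta\,\partial(A)+C_\delta.
\]
Each of the three terms in \eqref{eq:recursion} is therefore at most $(1+\delta)\partial(A)+C_\delta$.

Suppose now that $|AA^{-1}|\le K|A|$. By Theorem~\ref{thm:structure}(i), the set $A$ lies in at most $M$ cosets $xH$ of a virtually nilpotent subgroup. This subgroup has infinite index, so Lemma~\ref{lem:coset}(i) gives
\[
 |A|\le MV(A)\le M\partial(A)/b.
\]
The subgroup is also amenable, and we take $Z$ from Lemma~\ref{lem:components}. We list the components of $A\setminus Z$ one after another, and then $Z$. For an initial segment $X$, at most one component is partly listed, and $N(X)\cap A$ lies in the union of this component and $Z$. By \eqref{eq:subset},
\[
 \partial(X)\le\partial(A)+a\bigl(\eta|A|+|\mathcal B_R|\bigr)\le(1+\delta)\partial(A)+C_\delta.
\]
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
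We apply Theorem~\ref{thm:width} to a set attaining $I(m)$. Its initial segment of cardinality $n$ gives \eqref{eq:profile}. Taking the infimum over $m\ge n$, we obtain
\[
 1\le\frac{I(n)}{\Iup(n)}\le1+\delta+\frac{C_\delta}{\Iup(n)}.
\]
The right side is bounded because $\Iup(n)\ge b$. A group that is not virtually cyclic has at least quadratic growth \cite{WilkieVanDenDries}. The inequality of Coulhon and Saloff-Coste \cite{CoulhonSaloffCoste} then gives $I(n)\ge c\sqrt n$ for some $c>0$. In particular $\Iup(n)\to\infty$. We let $n\to\infty$ and then $\delta\downarrow0$.
\end{proof}

For the uniform bound, we cannot use Lemma~\ref{lem:components}, since its constant depends on the graph. We use instead the control of the index given by Lemma~\ref{lem:coset}(ii).

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We put $M=M(6)$ and $C_*=1+4M^2$. We fix $\Gamma$ and $S$, and argue by induction on $|A|$. If $|A|\le4M^2V(A)$, then any ordering suffices, by \eqref{eq:subset}. We may therefore assume that
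\begin{equation}\label{eq:small-boundary}
 V(A)<\frac{|A|}{4M^2}.
\end{equation}
In particular, $|A|+|\overline A|\le3|A|$. If $|AA^{-1}|>6|A|$, Proposition~\ref{prop:recursion} applies with $\rho<1/2$. The induction hypothesis then gives
\[
 w(A)\le\max\{C_*,\ 1+C_*/2,\ 3/2\}\,V(A)=C_*V(A).
\]

If $|AA^{-1}|\le6|A|$, Theorem~\ref{thm:structure}(i) gives a finite-by-nilpotent subgroup $H$ and a coset with $|A\cap xH|\ge|A|/M$. If $H$ had index at least $2M$, Lemma~\ref{lem:coset}(ii) and \eqref{eq:small-boundary} would give
\[
 |A\cap xH|\le\frac{|A|}{2M}+2MV(A)<\frac{|A|}{M}.
\]
Hence $H$ has index less than $2M$. It is therefore infinite, and has a homomorphism $\varphi$ onto $\Z$. Lemma~\ref{lem:extreme} gives a nonempty $D\subset A$ that lies in at most $2M$ cosets of $\ker\varphi$ and satisfies $V(A\setminus D)\le V(A)$. The kernel has infinite index in $\Gamma$, so $|D|\le2MV(A)$ by Lemma~\ref{lem:coset}(i). We list $A\setminus D$ and then $D$. By \eqref{eq:subset} and the induction hypothesis,
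\[
 w(A)\le\max\{w(A\setminus D),\ V(A)+|D|\}\le C_*V(A).\qedhere
\]
\end{proof}

Joining these orderings at successive values of the boundary gives a single ordering of the whole group.

\begin{corollary}\label{cor:nested}
If $\Gamma$ is not virtually cyclic, it has an enumeration $\gamma_1,\gamma_2,\ldots$ such that
\[
 V(\{\gamma_1,\ldots,\gamma_n\})\le2(C_*+1)I_v(n)\qquad(n\ge1).
\]
\end{corollary}

\begin{proof}
Let $k_0$ be the least integer with $2^{k_0}\ge\min_{n\ge1}I_v(n)$. Since $I_v(n)\to\infty$, for each $k\ge k_0$ there is a nonempty set $A_k$ of largest cardinality subject to $V(A_k)\le2^k$. We translate these sets on the left so that they cover $\Gamma$. We list $A_{k_0},A_{k_0+1},\ldots$ in turn, each in the order given by Theorem~\ref{thm:uniform}, and omit elements that have already appeared.

Suppose $\gamma_n$ is listed as an element of $A_k$. Then $\{\gamma_1,\ldots,\gamma_n\}$ is the union of the earlier sets and an initial segment of $A_k$. Its boundary is at most
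\[
 \sum_{j=k_0}^{k-1}2^j+C_*2^k\le(C_*+1)2^k.
\]
If $k>k_0$, then $n>|A_{k-1}|$, so maximality gives $I_v(n)>2^{k-1}$. If $k=k_0$, the same inequality holds by the choice of $k_0$.
\end{proof}

By \eqref{eq:basic}, the same enumeration is optimal for edge boundary up to a factor that depends only on the weights.

\section{Groups of superpolynomial growth}\label{sec:scaling}

We now prove Theorem~\ref{thm:scaling}. The two terms in the definition of $J$ come from two constructions. In the first, we take disjoint copies of a small overlap $A\cap gA$. In the second, we delete a random family of translates from $A$. Both require that a typical overlap be much smaller than $A$.

Two finite sets can be made disjoint by translating one of them. By \eqref{eq:basic}, the profile is therefore subadditive:
\begin{equation}\label{eq:subadditive}
 I(n+k)\le I(n)+I(k).
\end{equation}
Hence $I(n)/n$ converges, and by F\o lner's criterion the limit is zero exactly when $\Gamma$ is amenable.

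\begin{lemma}\label{lem:energy}
Suppose $\Gamma$ is amenable and not virtually nilpotent, and let $A_m$ be a set of cardinality $m$ attaining $I(m)$. As $m\to\infty$,
\[
 |A_m^+|/m\to1,\qquad \En(A_m)\to0,\qquad \En(A_m^+)\to0.
\]
\end{lemma}

\begin{proof}
If a finite set $X$ has $\En(X)\ge1/K$, then Theorem~\ref{thm:structure}(ii) and Lemma~\ref{lem:coset}(i) give $V(X)\ge|X|/M(K)$. Thus $\En(X)\to0$ whenever $V(X)/|X|\to0$. Amenability gives $V(A_m)=o(m)$. Since $N(\overline{A_m})\subset N(A_m)S$, also $V(\overline{A_m})=o(m)$. All three assertions follow.
\end{proof}

\begin{proposition}\label{prop:factor-two}
Suppose $\Gamma$ is amenable and not virtually nilpotent. As $m\to\infty$, uniformly for $0\le n\le m$,
\begin{equation}\label{eq:factor-two}
 I(n)\le\Bigl(\frac{2n}{m}+o(1)\Bigr)I(m).
\end{equation}
\end{proposition}

\begin{proof}
We write $A=A_m$ and $\tau=\En(A)^{1/2}$, so that $\tau\to0$. The translates with $|A\cap gA|>\tau m$ contribute at most
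\[
 \frac1{\tau m}\sum_g|A\cap gA|^2=\tau m^2
\]
to the sum $\sum_g|A\cap gA|=m^2$. The remaining translates contribute at least $(1-\tau)m^2$. Comparing with \eqref{eq:average}, we find a nonempty overlap $D=A\cap gA$ with
\[
 |D|\le\tau m,\qquad
 \frac{\partial(D)}{|D|}\le\frac{(m+|A^+|)I(m)}{(1-\tau)m^2}=(2+o(1))\frac{I(m)}m.
\]
In particular, $\partial(D)=o(I(m))$. We write $n=q|D|+r$ with $0\le r<|D|$. Theorem~\ref{thm:uniform} and \eqref{eq:basic} give $I(r)\le(a/b)C_*\partial(D)$. By \eqref{eq:subadditive},
\[
 I(n)\le q\,\partial(D)+I(r)\le n\frac{\partial(D)}{|D|}+o(I(m)),
\]
which proves \eqref{eq:factor-two}.
\end{proof}

When $n/m$ is close to one, deleting translates is more efficient. The next lemma holds in every group.

\begin{lemma}\label{lem:random}
Let $A$ be finite and nonempty, let $t\ge0$, and put $t'=t|A|/|A^+|$. There is a random subset $X\subset A$ with
\begin{equation}\label{eq:random}
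 \Ex|X|=e^{-t}|A|,\qquad \Var|X|\le|A^+|^2\En(A^+),\qquad
 \Ex\,\partial(X)\le(1+t')e^{-t'}\partial(A).
\end{equation}
\end{lemma}

\begin{proof}
We put $k=|A^+|$, and mark each element of $\Gamma$ independently with probability $1-e^{-t/k}$. A set of cardinality $j$ contains no mark with probability $e^{-tj/k}$, and it contains a mark with probability at most $tj/k$. Let $X$ be obtained from $A$ by deleting $gA^+$ for every marked $g$. A point $x\in A$ belongs to $X$ exactly when $U_x=x(A^+)^{-1}$ contains no mark. This gives the formula for $\Ex|X|$.

For $x,y\in A$, we put $\omega=|U_x\cap U_y|/k\in[0,1]$. The covariance of the events $x\in X$ and $y\in X$ is $e^{-2t}(e^{t\omega}-1)$. By convexity, this is at most $e^{-2t}(e^t-1)\omega\le\omega$. Hence
\[
 \Var|X|\le\frac1k\sum_{x,y\in A}|U_x\cap U_y|=\frac1k\sum_g|A\cap gA^+|^2\le k^2\En(A^+).
\]

For edge boundary, $k=|A|$ and $t'=t$. Let $x\in A$ and $s\in S$. If $xs\notin A$, the edge from $x$ to $xs$ leaves $X$ with probability $e^{-t}$. If $xs\in A$, it leaves $X$ exactly when $U_x$ contains no mark and $U_{xs}\setminus U_x$ contains one. The latter set has $|As^{-1}\setminus A|$ elements, so the probability is at most $te^{-t}|As^{-1}\setminus A|/|A|$. We sum over $x$ and $s$, with weights $a_s=a_{s^{-1}}$, and obtain $\Ex B(X)\le(1+t)e^{-t}B(A)$.

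For vertex boundary, a point $z\in N(X)$ belongs to $\overline A$. It cannot lie in $gA$ for a marked $g$, since all its neighbors would then lie in $g\overline A$. Thus $zA^{-1}$ contains no mark, an event of probability $e^{-t'}$. If $z\in A$, then $z$ has been deleted, so the disjoint set $zN(A)^{-1}$ contains a mark. Therefore
\[
 \Ex V(X)\le e^{-t'}V(A)+|A|\,e^{-t'}\,\frac{tV(A)}k=(1+t')e^{-t'}V(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
If $\Gamma$ is nonamenable, $I(n)/n$ has a positive limit. Hence $I(n)\le(n/m+o(1))I(m)$ uniformly for $n\le m$, which suffices because $J(\theta)\ge\theta$. We suppose that $\Gamma$ is amenable and put $\theta=n/m$. For $\theta\le1/e$ one has $J(\theta)=2\theta$, and Proposition~\ref{prop:factor-two} applies.

It remains to treat $1/e\le\theta\le1$. All errors below are uniform in this range. We fix $0<\eta<1/4$, and apply Lemma~\ref{lem:random} to $A_m$ with $e^{-t}=\theta-\eta$. Then $t\le3$, and Lemma~\ref{lem:energy} gives $t'=t+o(1)$. The function $u\mapsto u(1+\log(1/u))$ is increasing on $(0,1]$ and equals $J$ on $[1/e,1]$. Consequently
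\[
 \Ex|X|=n-\eta m,\qquad \Var|X|=o(m^2),\qquad \Ex\,\partial(X)\le(J(\theta)+o(1))I(m).
\]
By Chebyshev's inequality, $n-2\eta m\le|X|\le n$ with probability tending to one. By Markov's inequality, $\partial(X)\le(1+\eta)\Ex\,\partial(X)$ with probability at least $\eta/(1+\eta)$. For large $m$, some realization has both properties. We supply the missing vertices by \eqref{eq:subadditive} and Proposition~\ref{prop:factor-two}:
\[
 I(n)\le\partial(X)+I(n-|X|)\le\bigl((1+\eta)J(\theta)+4\eta+o(1)\bigr)I(m).
\]
Since $J\le1$, taking $\eta<\delta/5$ proves \eqref{eq:scaling} for large $m$.
\end{proof}

\begin{corollary}\label{cor:strict}
If $\Gamma$ is not virtually cyclic, then
\[
 \max\{m:I(m)\le I(n)\}=(1+o(1))n\qquad(n\to\infty).
\]
\end{corollary}

\begin{proof}
The maximum exists because $I(m)\to\infty$, and it is at least $n$. If $\Gamma$ is virtually nilpotent, its growth degree is at least two, and the assertion follows from \eqref{eq:polynomial}. Otherwise, if $m\ge n$ and $I(m)\le I(n)$, Theorem~\ref{thm:scaling} gives $J(n/m)\ge1-o(1)$. Since $J$ is strictly increasing and $J(1)=1$, this forces $n/m\to1$.
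\end{proof}

For an amenable group, the F\o lner function is $F(\varepsilon)=\min\{n\ge1:I(n)\le\varepsilon n\}$. In polynomial growth of degree $Q>1$, formula \eqref{eq:polynomial} gives $F(\varepsilon)/F(\lambda\varepsilon)\to\lambda^Q$ as $\varepsilon\downarrow0$. For $\lambda>2$, a bound on this ratio along even one sequence of scales forces polynomial growth.

\begin{corollary}\label{cor:folner}
Suppose $\Gamma$ is amenable and not virtually nilpotent. Then
\[
 \liminf_{\varepsilon\downarrow0}\frac{F(\varepsilon)}{F(\lambda\varepsilon)}\ge e^{\lambda-1}\quad(1<\lambda\le2),\qquad
 \lim_{\varepsilon\downarrow0}\frac{F(\varepsilon)}{F(\lambda\varepsilon)}=\infty\quad(\lambda>2).
\]
\end{corollary}

\begin{proof}
We fix $\theta\in(0,1)$ with $J(\theta)<\lambda\theta$, and put $m=F(\varepsilon)$ and $n=\lceil\theta m\rceil$. Since $I\ge b$, we have $m\to\infty$ as $\varepsilon\downarrow0$. For small $\varepsilon$, Theorem~\ref{thm:scaling} gives
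\[
 I(n)\le(J(\theta)+o(1))\varepsilon m\le\lambda\varepsilon n.
\]
Hence $F(\lambda\varepsilon)\le n$, and the lower limit of the ratio is at least $1/\theta$. Every $\theta\in(e^{1-\lambda},1)$ is admissible. If $\lambda>2$, every $\theta\in(0,1)$ is admissible.
\end{proof}

\section{Examples}\label{sec:examples}

We close with two examples that limit possible improvements. We write $C_k$ for the cyclic group of order $k$. The first example shows that a direct factor of order two can destroy exact monotonicity, whatever the growth of the group.

\begin{proposition}\label{prop:parity}
Let $\Gamma=\Gamma_0\times C_2$, where $\Gamma_0$ is infinite and has a finite symmetric generating set of total weight $a_0$. Add the involution $u$ of $C_2$ as a generator, with weight $L>a_0$. Then
\[
 I_e(n)\ge I_e(n+1)+L-a_0\qquad\text{for every odd }n.
\]
\end{proposition}

\begin{proof}
Let $A$ attain $I_e(n)$. Since $n$ is odd, some $x\in A$ has $xu\notin A$. Adding $xu$ to $A$ removes a boundary edge of weight $L$, and creates boundary edges of total weight at most $a_0$.
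\end{proof}

For $\Gamma_0=\Z^Q$ with $Q\ge2$, Propositions~\ref{prop:orderable} and~\ref{prop:parity} show that $I_e(n)-\Iup(n)$ lies between two positive constants for all odd $n$. The error $O(n^{-(Q-1)/Q})$ in the ratio therefore has the correct order.

The second example shows that Theorem~\ref{thm:uniform} has no analogue with an absolute constant for edge boundary. We take $\Gamma=\Z\times C_{2k}$, with the two standard generators of $\Z$ and all nontrivial elements of $C_{2k}$ as generators, each of weight one. A coset of $C_{2k}$ has edge boundary $4k$, so $I_e(2k)\le4k$. In a set of cardinality $k$, each vertex has at least $k$ neighbors outside the set within its own coset of $C_{2k}$. Hence $I_e(k)\ge k^2$, and $I_e(k)/I_e(2k)\ge k/4$. For unit weights, Theorem~\ref{thm:uniform} and \eqref{eq:basic} give $I_e(n)\le C_*|S|\,I_e(m)$ whenever $n\le m$. Since $|S|=2k+1$ in this example, the linear dependence on $|S|$ is optimal.

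\end{document}
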